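\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Free Infinite Divisibility and Operator Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gibbs perturbations $e^{-tV}d\gamma$ of the semicircular distribution $\gamma$ are freely infinitely divisible for all $t>0$ if and only if the potential $V$ is operator convex. This gives a single reason for the free infinite divisibility of the ultraspherical, $q$-Gaussian and normal distributions, and a characterization of the last one. We obtain analogous equivalences for one-matrix models and for mixtures with $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

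The semicircular distribution $d\gamma(x)=(2\pi)^{-1}\sqrt{4-x^2}\,{\bf 1}_{[-2,2]}\,dx$ is the limit law of the free central limit theorem and the basic example of a freely infinitely divisible (f.i.d.) measure. This paper concerns its Gibbs perturbations
$$
d\gamma^V(x)=\frac{e^{-V(x)}\,d\gamma(x)}{\int e^{-V}\,d\gamma},
$$
where $V$ is a continuous real function on $(-2,2)$.

Several measures whose free infinite divisibility was unexpected come from this family. The potential $V=-(n-1)\log(4-x^2)$ gives the ultraspherical distribution $\gamma_n$. The potential $V=-\sum_{k\ge1}\log\big((1+q^k)^2-q^kx^2\big)$ gives a dilation of the $q$-Gaussian distribution, $0\le q<1$. For $V=tx^2$, suitable dilations of $\gamma^V$ converge to the normal distribution as $t\to\infty$.

These measures have been treated one family at a time. Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} proved that the normal distribution is f.i.d.\ by means of a differential equation for its Cauchy transform. The $q$-Gaussians were handled in \cite{ABBL} through properties of a theta function. Arizmendi and P\'erez-Abreu \cite{APA} showed that $\gamma_n$ is not f.i.d.\ for $n<1$ and conjectured that it is for $n\ge1$. Arizmendi and Belinschi \cite{AB} proved this for integer $n$. They also pointed out that the result for the normal law lacked a conceptual explanation, and suggested looking for one in the ultraspherical family. Hasebe \cite{H14} settled the conjecture for real $n$, together with many beta, gamma and Student laws. Further families and sufficient conditions appear in \cite{BH,H16,MU}, and recent obstructions for beta laws in \cite{Yu}.

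In this paper we identify the property of the potential that is responsible. Recall that $V$ is \emph{operator convex} on an interval if
$$
V(sA+(1-s)B)\le sV(A)+(1-s)V(B),\qquad 0\le s\le1,
$$
for all Hermitian matrices $A,B$, of any common size, with spectra in that interval. Our main result, Theorem \ref{main}, is the equivalence
$$
\gamma^{tV}\text{ is f.i.d.\ for every }t>0
\quad\Longleftrightarrow\quad
V\text{ is operator convex}.
$$
If $V$ is not operator convex, then $\gamma^{tV}$ fails to be f.i.d.\ for \emph{all} small $t>0$. Thus free infinite divisibility at high temperature forces it at every temperature.

The ultraspherical and $q$-Gaussian laws are therefore f.i.d.\ because $-\log$ is operator convex, and the normal law because $x^2$ is. The only operator convex functions on the whole line are polynomials of degree at most two, and this singles out the normal law (Corollary \ref{gauss}).

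To prove sufficiency we invert the Cauchy transform $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ on the whole lower half-plane. We then apply the following theorem of Bercovici and Voiculescu \cite{BV} to the Voiculescu transform, which is given by $\phi_\mu(1/w)=G_\mu^{-1}(w)-1/w$.

\begin{theorem}\label{bv}
A probability measure $\mu$ on $\R$ is f.i.d.\ exactly when $\phi_\mu$ has an analytic continuation to $\C^+$ with values in $\C^-\cup\R$.
\end{theorem}

Counting preimages by the argument principle follows \cite{BH}, and using the sign of the real part of the continued density as a barrier is an idea of Hasebe \cite{H16}. Real zeros of the density were already the decisive point in \cite{ABBL}. The new observation is that operator convexity supplies both the barrier and the count. For necessity we show that the integral representation of operator convex functions is the linearization at $\gamma$ of the free L\'evy--Khintchine formula. The kurtosis test of \cite{APA} is the first of the inequalities involved.

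The theorem also has a consequence for random matrices. Consider the one-matrix model with potential $x^2/2-t\sum_kq_kx^k/k$. Theorem \ref{matrix} shows that its planar limit is f.i.d.\ for small $t>0$ if and only if $q_4,q_5,q_6,\dots$ is a moment sequence, and that every one-cut solution is then f.i.d. We also determine which mixtures with $\gamma$ are f.i.d.\ along the whole segment, and obtain examples such as the Rayleigh and Maxwell laws and a range of Askey--Wilson laws.

Finally, the explanation given here is analytic. We do not give a combinatorial proof of the free infinite divisibility of the normal law.

\section{Properties of $\gamma^V$}

We call a finite nonzero measure, or an integrable density, f.i.d.\ if its normalization is. The class of f.i.d.\ probability measures is closed under affine maps and weak limits \cite{BT}.

A real sequence $(s_n)_{n\ge0}$ is \emph{positive definite} if all matrices $(s_{i+j})_{i,j=0}^N$ are positive semidefinite. By Hamburger's theorem it is then the moment sequence of a finite positive measure, which is carried by $[-R,R]$ if $\limsup|s_n|^{1/n}\le R$. If $\mu$ is f.i.d.\ with compact support, its free cumulants $(\kappa_{n+2}(\mu))_{n\ge0}$ form a positive definite sequence \cite[Theorem 13.16]{NS}. Hence so do $(\kappa_{n+4}(\mu))_{n\ge0}$.

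We use the following facts from the theory of Kraus \cite{Kr} and Bendat and Sherman \cite{BS}; see \cite[Chapter V]{Bh}.
\begin{enumerate}
\item $V$ is operator convex on $(-R,R)$ if and only if
\begin{equation}\label{kraus}
V(x)=\alpha+\beta x+\int_{[-1/R,1/R]}\frac{x^2}{1-ux}\,d\eta(u)
\end{equation}
with $\alpha,\beta\in\R$ and $\eta$ a finite positive measure.
\item Operator convexity is preserved by sums, pointwise limits and affine changes of variable. The function $-\log|x-s|$ is operator convex on each side of $s$, and $x^k$ is operator convex on $(0,\infty)$ for $1\le k\le2$.
\item If $\rho$ is positive and operator concave, then $-\log\rho$ is operator convex. This holds because $\log$ is operator monotone and operator concave.
\end{enumerate}

Call $V$ \emph{elementary} if it is a finite sum
$$
V(x)=\alpha+\beta x+\sum_j\frac{c_j}{1-u_jx},\qquad \alpha,\beta\in\R,\quad c_j>0,\quad 0<|u_j|<\tfrac12 .
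$$

\begin{lemma}\label{approx}
If $V$ is operator convex on $(-2,2)$, then $\gamma^V$ is well defined and is a weak limit of measures $\gamma^{V_k}$ with $V_k$ elementary.
\end{lemma}
\begin{proof}
In \eqref{kraus}, with $R=2$, approximate $\eta$ weakly by finitely supported positive measures on $(-\frac12,\frac12)\setminus\{0\}$. The resulting functions $V_k$ are elementary, since
$$
\frac{x^2}{1-ux}=\frac1{u^2}\left(\frac1{1-ux}-1-ux\right).
$$
They converge pointwise to $V$, and they and $V$ are bounded below by $\alpha+\beta x$. Dominated convergence finishes the proof.
\end{proof}

Let $V$ be elementary. On $\mathcal D=\C^+\cup(-2,2)\cup\C^-$ define, with principal logarithms,
$$
W(z)=V(z)-\tfrac12\log(2-z)-\tfrac12\log(2+z),\qquad f(z)=e^{-W(z)}.
$$
On $(-2,2)$ the function $f$ is a positive multiple of the density of $\gamma^V$, and $W$ attains its minimum at some point $m$. Let $S=\{\zeta\in\C\colon|\Im\zeta|<\pi/2\}$.

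\begin{lemma}\label{W}
Let $V$ be elementary.
\begin{enumerate}
\item If $z_n\in\C^-$ and $W(z_n)$ converges to a point of $S$, then a subsequence of $(z_n)$ converges to a point of $\C^-\cup(-2,2)$.
\item For each real $c<W(m)$, the function $W-c$ has at most one zero in $\C^-$, counted with multiplicity.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise we may assume that $z_n\to x$, where $x=\infty$ or $x$ is real with $|x|\ge2$. If $x=\pm2$, then $|W(z_n)|\to\infty$ because $V$ is analytic at $\pm2$. The same holds if $x=\infty$, since there $W(z)=\beta z-\log|z|+O(1)$.

Let $x>2$. The imaginary part of $-\frac12\log(2-z_n)$ tends to $-\pi/2$. The terms $c_j/(1-u_jz_n)$ with $u_j>0$ have negative imaginary part, and all the remaining terms of $W(z_n)$ have real limits. So $\limsup\Im W(z_n)\le-\pi/2$. Symmetrically, $\liminf\Im W(z_n)\ge\pi/2$ if $x<-2$. Each case contradicts the hypothesis.

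(2) The function $W$ is operator convex on $(-2,2)$ and is not affine, so it has a representation \eqref{kraus} with $\eta\ne0$. Therefore
$$
\theta(z):=\frac{W(z)-W(m)}{z-m}=\beta+\int\left(m+\frac z{1-uz}\right)\frac{d\eta(u)}{1-um}
$$
maps $\C^-$ into $\C^-$, where $\beta$ and $\eta$ now refer to $W$. Hence so does
$$
h(z)=m-\frac{W(m)-c}{\theta(z)}.
$$
We have $W(z)-c=\theta(z)(z-h(z))$, so $h$ is not the identity. By the Schwarz lemma, $h$ has at most one fixed point, and $h'\neq1$ there.
\end{proof}

Write $G$ and $\widetilde G$ for the restrictions of $\int_{-2}^2(z-x)^{-1}f(x)\,dx$ to $\C^+$ and $\C^-$. The function $f{\bf 1}_{(-2,2)}$ is H\"older continuous on $\R$. By the Plemelj formulas, $G$ and $\widetilde G$ are bounded and extend continuously to $\R\cup\{\infty\}$. Their boundary values are real outside $(-2,2)$ and have imaginary parts $-\pi f$ and $\pi f$ on $(-2,2)$. Consequently $G$ continues analytically to $\mathcal D$, with
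\begin{equation}\label{cont}
G(z)=\widetilde G(z)-2\pi if(z),\qquad\Im\widetilde G(z)>0,\qquad z\in\C^-.
\end{equation}

For the converse we need the Chebyshev polynomials $U_n$, defined by
\begin{equation}\label{gen}
\sum_{n\ge0}U_n(x)y^n=\frac1{1-xy+y^2},\qquad x\in[-2,2],\quad|y|<1.
\end{equation}
They are orthonormal in $L^2(\gamma)$ and satisfy $|U_n|\le n+1$ on $[-2,2]$.

\begin{lemma}\label{cheb}
Let $j\ge1$ and let $h\in L^1(\gamma)$ be continuous on $(-2,2)$. Suppose that there is a finite positive measure $\nu$ on $[-1,1]$ with
$$
\int hU_{n+j}\,d\gamma=\int u^n\,d\nu(u),\qquad n\ge0.
$$
Then there are a polynomial $p$ of degree less than $j$ and a finite positive measure $\eta$ on $[-\frac12,\frac12]$ such that
$$
h(x)=p(x)+\int\frac{x^j}{1-vx}\,d\eta(v),\qquad x\in(-2,2).
$$
\end{lemma}
\begin{proof}
For $u\in[-1,1]$ put $v=u/(1+u^2)\in[-\frac12,\frac12]$ and
$$
e_u(x)=\frac{x^j}{(1+u^2)^j(1-ux+u^2)}=\frac1{(1+u^2)^{j+1}}\cdot\frac{x^j}{1-vx}.
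$$
The function $u^je_u(x)$ differs from $(1-ux+u^2)^{-1}$ by a polynomial in $x$ of degree less than $j$. By \eqref{gen}, $\int e_uU_{n+j}\,d\gamma=u^n$ for $0<|u|<1$.

Since $1-ux+u^2\ge(4-x^2)/4$, all the $e_u$ are dominated by a multiple of $(4-x^2)^{-1}\in L^1(\gamma)$. So this identity extends to every $u\in[-1,1]$. Thus $h-\int e_u\,d\nu(u)$ is continuous, $\gamma$-integrable and orthogonal to $U_n$ for all $n\ge j$. It is therefore a polynomial of degree less than $j$.
\end{proof}

\begin{lemma}\label{first}
Let $\mu_k$ be f.i.d.\ probability measures on $[-2,2]$ and let $0<\varepsilon_k\to0$. Suppose that $(\mu_k-\gamma)/\varepsilon_k$ converges weakly to a finite signed measure $\lambda$, and put $a_n=\int U_n\,d\lambda$. Then $(a_{n+4}-a_{n+2})_{n\ge0}$ is the moment sequence of a finite positive measure on $[-1,1]$.
\end{lemma}
\begin{proof}
We compute with formal series, and all expansions in $\varepsilon_k$ are coefficientwise. Note that $a_0=0$. By \eqref{gen},
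$$
w_k(y):=G_{\mu_k}(y+1/y)=y+\varepsilon_kA(y)+o(\varepsilon_k),\qquad A(y)=\sum_{n\ge1}a_ny^{n+1}.
$$
Each free cumulant is a polynomial in finitely many moments. So the series $R_k(w)=\sum_{n\ge1}\kappa_n(\mu_k)w^{n-1}$ has an expansion $w+\varepsilon_k\dot R(w)+o(\varepsilon_k)$. The terms of first order in the identity $1/w_k+R_k(w_k)=y+1/y$ give
$$
\dot R(y)=(y^{-2}-1)A(y).
$$
Hence $\kappa_{n+4}(\mu_k)/\varepsilon_k\to a_{n+4}-a_{n+2}$ for $n\ge0$. The limit sequence is positive definite, and it grows at most linearly.
\end{proof}

\section{Main Results}

\begin{lemma}\label{conf}
Let $V$ be elementary. There is an open set $\Omega$ with $\C^+\subset\Omega\subset\mathcal D$ which $G$ maps conformally onto $\C^-$.
\end{lemma}
\begin{proof}
Put
$$
\Delta=\{z\in\C^-\colon W(z)\in S\},\qquad
\Omega=\C^+\cup(-2,2)\cup\{z\in\Delta\colon\Im G(z)<0\}.
$$
On $(-2,2)$ the function $W$ is real and $\Im G<0$. So $\Omega$ is open and $G(\Omega)\subset\C^-$. On $\Delta$ we have $W=-\log f$, with the principal logarithm.

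We first show that $G\colon\Omega\to\C^-$ is proper. Let $z_n\in\Omega$ and $G(z_n)\to w\in\C^-$. We must find a subsequence that converges in $\Omega$.

If infinitely many $z_n$ lie in $\C^+\cup(-2,2)$, a subsequence converges to a point of $\C^+\cup\R\cup\{\infty\}$ at which $G$ takes the nonreal value $w$. That point lies in $\C^+\cup(-2,2)$.

Otherwise we may assume that all $z_n\in\Delta$. By \eqref{cont}, the numbers $2\pi f(z_n)=i(G(z_n)-\widetilde G(z_n))$ are bounded, and
$$
2\pi\Re f(z_n)\ge-\Im G(z_n)\longrightarrow-\Im w>0.
$$
So $f(z_n)$ stays in a compact subset of the open right half-plane, and $W(z_n)$ stays in a compact subset of $S$. By Lemma \ref{W}(1), a subsequence converges to some $z\in\C^-\cup(-2,2)$. This point satisfies $W(z)\in S$ and $G(z)=w$, so it belongs to $\Omega$.

Since $G$ is proper and nowhere locally constant, all points of $\C^-$ have the same number $d\ge1$ of preimages in $\Omega$, counted with multiplicity. It remains to prove that $d\le1$.

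Let $C=\sup_{\C^-}|\widetilde G|=\sup_{\C^+}|G|$ and fix $T>C+2\pi f(m)$. The point $-iT$ has no preimage in $\C^+\cup(-2,2)$. For $0\le s\le1$ consider
$$
H_s=s\widetilde G-i(2\pi f-T)\quad\text{on }\Delta,
$$
so that $H_1=G+iT$. The zeros of every $H_s$ lie in
$$
B=\{z\in\Delta\colon|2\pi f(z)-T|\le C\}.
$$
On $B$ the values of $f$ lie in a closed disc contained in $\{\Re\zeta>f(m)\}$, while $f\le f(m)$ on $(-2,2)$. By Lemma \ref{W}(1), $B$ is a compact subset of $\Delta$. By Hurwitz's theorem, the number of zeros of $H_s$ in $\Delta$ is therefore independent of $s$.

The zeros of $H_0$ in $\Delta$ are those of $W-c$, with the same multiplicities, where $c=-\log(T/2\pi)<W(m)$. By Lemma \ref{W}(2) there is at most one. Thus $d=1$.
\end{proof}

Write $V_\pm=\max(\pm V,0)$.

\begin{lemma}\label{nec}
Let $V\in L^1(\gamma)$ be continuous on $(-2,2)$, with $V_-\in L^2(\gamma)$. Suppose that there are f.i.d.\ probability measures $\mu_k$ on $[-2,2]$ and numbers $0<\varepsilon_k\to0$ such that, weakly,
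$$
\frac{\mu_k-\gamma}{\varepsilon_k}\longrightarrow\left(\int V\,d\gamma-V\right)\gamma .
$$
Then $V$ is operator convex.
\end{lemma}
\begin{proof}
Put $v_n=\int VU_n\,d\gamma$. Lemma \ref{first} provides a finite positive measure $\nu$ on $[-1,1]$ with
\begin{equation}\label{diff}
v_{n+2}-v_{n+4}=\int u^n\,d\nu(u),\qquad n\ge0.
\end{equation}
For $-1<y<1$ let
$$
\Phi(y)=(1-y^2)\sum_{n\ge0}v_ny^n=\int\frac{(1-y^2)V(x)}{1-xy+y^2}\,d\gamma(x).
$$
By \eqref{gen}, the positive function $x\mapsto(1-xy+y^2)^{-1}$ has norm $(1-y^2)^{-1/2}$ in $L^2(\gamma)$. Hence
$$
\Phi(y)\ge-(1-y^2)^{1/2}\,\|V_-\|_{L^2(\gamma)}.
$$
On the other hand, \eqref{diff} gives
$$
\Phi(y)=v_0+v_1y+(v_2-v_0)y^2+(v_3-v_1)y^3-y^4\int\frac{d\nu(u)}{1-uy}.
$$
Letting $y\to\pm1$ and using Fatou's lemma, we find that
$$
b_\pm:=\frac12\left(v_2\pm v_3-\int\frac{d\nu(u)}{1\mp u}\right)\ge0.
$$
In particular both integrals are finite, and $\nu$ has no atom at $\pm1$. Thus
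$$
\nu'=\frac{\nu}{1-u^2}+b_+\delta_1+b_-\delta_{-1}
$$
is a finite positive measure on $[-1,1]$. Its total mass is $v_2$, its first moment is $v_3$, and $(1-u^2)\nu'=\nu$. By \eqref{diff} and induction, $v_{n+2}=\int u^n\,d\nu'$ for all $n\ge0$. Lemma \ref{cheb} with $j=2$ now puts $V$ in the form \eqref{kraus}.
\end{proof}

\begin{theorem}\label{main}
For a continuous function $V\colon(-2,2)\to\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is operator convex.
\item[(ii)] For every $t>0$ the measure $e^{-tV}d\gamma$ is finite and freely infinitely divisible.
\item[(iii)] There is a sequence $t_k\downarrow0$ such that each measure $e^{-t_kV}d\gamma$ is finite and freely infinitely divisible.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Since $tV$ is operator convex, we may take $t=1$. By Lemma \ref{approx} we may assume that $V$ is elementary. Let $\mu=\gamma^V$ and $Z=\int_{-2}^2f\,dx$, so that $G_\mu=G/Z$ on $\C^+$. By Lemma \ref{conf},
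$$
K(w)=(G|_\Omega)^{-1}(Zw)
$$
is an analytic continuation of $G_\mu^{-1}$ to $\C^-$. If $z=K(w)$ lies in $\C^+$, then $\Im(1/w)=\Im(1/G_\mu(z))\ge\Im z$. If it does not, then $\Im K(w)\le0<\Im(1/w)$. In both cases $\Im(K(w)-1/w)\le0$, and Theorem \ref{bv} applies.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Put $\mu_k=\gamma^{t_kV}$. Since $e^{t_1V_-}\in L^1(\gamma)$, we have $V_-\in L^2(\gamma)$. We shall use the decomposition
\begin{equation}\label{split}
e^{-t_kV}=1-(1-e^{-t_kV_+})+(e^{t_kV_-}-1)
\end{equation}
and the bounds
\begin{equation}\label{dom}
0\le\frac{1-e^{-t_kV_+}}{t_k}\le V_+,\qquad
0\le\frac{e^{t_kV_-}-1}{t_k}\le\frac{e^{t_1V_-}-1}{t_1}\in L^1(\gamma).
\end{equation}

We claim that $V_+\in L^1(\gamma)$. Suppose not, and let $\varepsilon_k=\int(1-e^{-t_kV_+})\,d\gamma$. Then $\varepsilon_k\to0$, while $\varepsilon_k/t_k\to\infty$ by Fatou's lemma. The probability measures $\varepsilon_k^{-1}(1-e^{-t_kV_+})\gamma$ give mass $O(t_k/\varepsilon_k)$ to each compact subset of $(-2,2)$. Along a subsequence they therefore converge weakly to a probability measure $\sigma$ on $\{-2,2\}$.

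By \eqref{split} and \eqref{dom}, $(\mu_k-\gamma)/\varepsilon_k\to\gamma-\sigma$ along this subsequence. Since $U_2(\pm2)=3$ and $U_4(\pm2)=5$, in the notation of Lemma \ref{first} we get $a_4-a_2=-2<0$. This contradicts that lemma and proves the claim.

Now $V\in L^1(\gamma)$, and by \eqref{dom} and dominated convergence $(e^{-t_kV}-1)/t_k\to-V$ in $L^1(\gamma)$. So Lemma \ref{nec} applies with $\varepsilon_k=t_k$.
\end{proof}

\begin{remark}\upshape
Ordinary convexity is not enough: $\gamma^{tV}$ with $V=x^4$ is not f.i.d.\ for any sufficiently small $t>0$. A single value of $t$ does not suffice in (iii): for the concave function $V=\log(2-x)$, the measure $\gamma^V$ is an affine image of a free Poisson law. Finally, the square root in the density of $\gamma$ cannot be replaced by a smaller power, because $\gamma_n$ is not f.i.d.\ for $n<1$ \cite{APA}.
\end{remark}

We turn to matrix models. Let $\psi(x)=\sum_{k\ge1}q_kx^{k-1}$ be a real power series with radius of convergence $r>0$, and let $t>0$. A \emph{one-cut solution} for $t\psi$ is a probability measure $\mu$ whose support is an interval $[a,b]\subset(-r,r)$, whose density is H\"older continuous on $\R$, and which satisfies
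\begin{equation}\label{euler}
2\,\mathrm{p.v.}\!\int\frac{d\mu(y)}{x-y}=x-t\psi(x),\qquad a<x<b.
\end{equation}
This is the equation for the planar limit of the one-matrix model with potential $x^2/2-t\sum_kq_kx^k/k$ \cite{BIPZ}. It is classical that, if $r>2$, there is such a solution close to $\gamma$ for all small $t$.

\begin{theorem}\label{matrix}
If $(q_{n+4})_{n\ge0}$ is positive definite, then for every $t>0$ every one-cut solution for $t\psi$ is f.i.d.

Conversely, let $r>2$ and $t_k\downarrow0$. Suppose that there are f.i.d.\ one-cut solutions $\mu_k$ for $t_k\psi$, supported in a fixed compact subset of $(-r,r)$. Then $(q_{n+4})_{n\ge0}$ is positive definite.
\end{theorem}
\begin{proof}
Let $\mu$ be a one-cut solution and put $P(z)=z-t\psi(z)$. Equation \eqref{euler} says that the two boundary values of the bounded function $G_\mu$ on $(a,b)$ add up to $P$.

Let $s(z)=\sqrt{(z-a)(z-b)}\sim z$ on $\C\setminus[a,b]$. The function $M=(P-2G_\mu)/s$ has no jump across $(a,b)$ and has removable singularities at $a$ and $b$. It is thus analytic for $|z|<r$, and $\mu$ has density
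$$
\frac1{2\pi}M(x)\sqrt{(x-a)(b-x)}.
$$
Apply Cauchy's formula to $M$ on a circle around $[a,b]$. The term containing $G_\mu$ contributes nothing, because it decays at infinity, and neither does a constant subtracted from $P$. Since $1/s$ is the Cauchy transform of the arcsine law $\omega$ on $[a,b]$, we obtain the familiar formula
$$
M(x)=\int\frac{P(x)-P(y)}{x-y}\,d\omega(y).
$$

Suppose now that $q_{n+4}=\int u^n\,d\eta(u)$ with $\eta$ a finite positive measure, necessarily carried by $[-1/r,1/r]$. Then
$$
\psi(x)=q_1+q_2x+q_3x^2+\int\frac{x^3}{1-ux}\,d\eta(u).
$$
The divided difference of $x^3/(1-ux)$ at the points $x,y$ equals
$$
\frac1{1-uy}\left(\frac{x^2}{1-ux}+xy+y^2\right).
$$
By \eqref{kraus}, $M$ is therefore operator concave on $(-r,r)$. On $(a,b)$ it is nonnegative, concave and not identically zero, hence positive. So $-\log M$ is operator convex on $(a,b)$. After an affine change of variable, Theorem \ref{main} shows that $\mu$ is f.i.d.

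For the converse, note that any one-cut solution satisfies
$$
G_\mu(z)^2=\int\frac{P(x)}{z-x}\,d\mu(x)=zG_\mu(z)-1-t\int\frac{\psi(x)}{z-x}\,d\mu(x).
$$
Indeed, the first two expressions are bounded, vanish at infinity and have the same jump across $(a,b)$. It follows that $\gamma$ is the only possible weak limit point of $(\mu_k)$, so $\mu_k\to\gamma$. As the supports are uniformly bounded, the $R$-transforms $R_k$ of $\mu_k$ converge to $R_\gamma(w)=w$ uniformly on a disc around $0$. Substituting $z=1/w+R_k(w)$ in the last identity gives, uniformly for small $w$,
$$
\frac{R_k(w)-w}{t_k}=\int\frac{\psi(x)\,d\mu_k(x)}{1+w(R_k(w)-x)}
\longrightarrow\int\frac{\psi(x)\,d\gamma(x)}{1-xw+w^2}.
$$
By \eqref{gen}, $\kappa_{n+4}(\mu_k)/t_k\to\int\psi U_{n+3}\,d\gamma$ for $n\ge0$. The limit sequence is positive definite and grows at most linearly. Lemma \ref{cheb} with $j=3$ shows that $\psi$ differs from $\int x^3(1-vx)^{-1}d\eta(v)$, for some positive measure $\eta$, by a polynomial of degree at most two. Hence $q_{n+4}=\int v^n\,d\eta(v)$.
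\end{proof}

\begin{remark}\upshape
For a polynomial potential, the condition means that the degree is at most four and $q_4\ge0$. At the critical point $t\psi(x)=x^3/12$ of the quartic model one has $M(x)=(8-x^2)/12$, so the solution is a dilation of the ultraspherical law $\gamma_2$. In the perturbative regime the free cumulants of $\mu$ are the generating functions of connected planar diagrams \cite{BIPZ}, or dually of planar maps with a simple boundary \cite{BG}. By Theorem \ref{matrix}, these form a moment sequence in the boundary length $2,3,4,\dots$ whenever the face weights $q_4,q_5,\dots$ do.
\end{remark}

The same lemmas describe the line segments of f.i.d.\ measures that issue from $\gamma$.

\begin{corollary}
Let $\rho\in L^2(\gamma)$ be continuous and nonnegative on $(-2,2)$, with $\int\rho\,d\gamma=1$. The mixtures $(1-t)\gamma+t\rho\gamma$ are f.i.d.\ for all $t\in[0,1]$ if and only if $\rho$ is operator concave.
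\end{corollary}
\begin{proof}
If $\rho$ is operator concave, then $1-t+t\rho$ is operator concave and positive, and Theorem \ref{main} applies to $-\log(1-t+t\rho)$. The converse is Lemma \ref{nec} with $V=-\rho$.
\end{proof}

We now pass to unbounded intervals. For an open interval $I$, let $\ell_I(x)$ be the product of the distances from $x$ to the finite endpoints of $I$, with $\ell_\R=1$.

\begin{corollary}\label{interval}
If $V$ is operator convex on $I$ and $\sqrt{\ell_I}\,e^{-V}$ is integrable on $I$, then this density is f.i.d.
\end{corollary}
\begin{proof}
For bounded $I$ this is Theorem \ref{main}, after an affine map. For $I=(0,\infty)$ the density is the increasing limit of the f.i.d.\ densities $\sqrt{x(1-x/k)}\,e^{-V}{\bf 1}_{(0,k)}$, and other half-lines are affine images of this one. For $I=\R$ use $\sqrt{1-x^2/k^2}\,e^{-V}{\bf 1}_{(-k,k)}$.
\end{proof}

\begin{corollary}\label{gauss}
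The normal distribution is f.i.d. Moreover, a positive continuous probability density $\rho$ on $\R$ is normal if and only if $\rho^t\sigma$ is f.i.d.\ for every $t>0$ and every semicircular distribution $\sigma$, of any centre and radius.
\end{corollary}
\begin{proof}
The first statement, due to \cite{BBLS}, is Corollary \ref{interval} with $V=x^2/2$. By Theorem \ref{main}, the condition in the second statement means that $V=-\log\rho$ is operator convex on every bounded interval. This holds if $\rho$ is normal.

Conversely, if it holds, then $V$ has a representation \eqref{kraus} for every $R$. The moments of $\eta$ are Taylor coefficients of $V$, so $\eta$ does not depend on $R$ and is carried by $\{0\}$. Hence $V$ is quadratic.
\end{proof}

We end with some explicit families. The first contains the laws $\gamma_n$ with real $n\ge1$, and the beta and gamma laws with parameters at least $3/2$, which are known from \cite{AB,H14}. The third contains the $q$-Gaussians of \cite{ABBL}, as the case $a=b=c=d=0$.

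\begin{corollary}
The following densities are f.i.d.
\begin{enumerate}
\item The restriction of $e^{-cx^2+bx}\prod_{j=1}^N|x-s_j|^{p_j}$ to a component $I$ of $\R\setminus\{s_1,\dots,s_N\}$ on which it is integrable, provided that $c\ge0$, all $p_j\ge0$, and $p_j\ge\frac12$ when $s_j$ is an endpoint of $I$. This includes every nonzero product of semicircular densities. For $\beta\ge\frac12$, it includes the conditional law of any one ordered eigenvalue of the Gaussian $\beta$-ensemble given the others.
\item The density $x^pe^{-x^k}$ on $(0,\infty)$, for $p\ge\frac12$ and $1\le k\le2$. This includes the Rayleigh and Maxwell laws and the Weibull laws with shape in $[\frac32,2]$.
\item The Askey--Wilson density \cite{AW} on $(-2,2)$,
$$
\sqrt{4-x^2}\;\frac{H_{\sqrt q}(x)H_q(x)H_{-\sqrt q}(x)H_{-q}(x)}{H_a(x)H_b(x)H_{-c}(x)H_{-d}(x)},
$$
where $H_a(x)=\prod_{k\ge0}(1-aq^kx+a^2q^{2k})$, for $0<q<1$, $a,c\in[0,\sqrt q]$ and $b,d\in[0,q]$.
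\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from Corollary \ref{interval} and the operator convexity of $-\log|x-s|$ and $x^k$.

For (3), let $0\le u\le u'<1$, and put $v=u/(1+u^2)$ and $v'=u'/(1+u'^2)$. Then $0\le v\le v'<\frac12$ and
$$
\log\frac{1-ux+u^2}{1-u'x+u'^2}=\mathrm{const}+\int_v^{v'}\left(x+\frac{s\,x^2}{1-sx}\right)ds,
$$
which is operator convex on $(-2,2)$ by \eqref{kraus}. Summing over the factors shows that $\log(H_a/H_{\sqrt q})$ and $\log(H_b/H_q)$ are operator convex. The other two quotients are handled by the reflection $x\mapsto-x$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
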